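\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}_d}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\KM}{\mu_{\mathrm{KM}}}

\title{Strong Uniform Quantum Ergodicity by Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ma's strong uniform quantum ergodicity theorem for vector bundles over regular graphs. The quantum variance is the pairing of the observable with a kernel that commutes with the Laplacian, and Bessel's inequality forces this kernel to be almost radial. The proof uses no spectral theory of nonbacktracking operators, no time averages, no Toeplitz calculus, and no asymptotic expansion of Bergman kernels.
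\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Anantharaman-Le Masson \cite{ALM} proved quantum ergodicity (QE) for large regular expanders with few short cycles. Brooks-Le Masson-Lindenstrauss \cite{BLL} proved it for a fixed averaging operator acting on spherical harmonics of growing degree. Ma \cite{Ma} brought the two limits into one theorem. It concerns bundles with fibre $H^0(N,L^p)$ over graphs $X_m$, and it says that most eigensections equidistribute as soon as either the scale $m$ or the spin $p$ is large.

The proof in \cite{Ma} rests on two substantial inputs. On the graph, it uses the Jordan structure of the nonbacktracking operator, in finite and infinite dimension. On the fibre, it uses the off-diagonal estimate of Ma-Marinescu \cite{MM} for Bergman kernels, extended to products of Toeplitz operators.

In this paper, we prove the full theorem without either input. Apart from textbook analysis, the only result that the proof quotes is the Kodaira embedding theorem.

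\subsection{Geometric setup}

The setting is that of \cite[\S\S\,2, 4, 10]{Ma}. We normalize all measures to have mass one, which does not change the matrix elements of an operator in unit vectors. Inner products are linear in the first variable.

\subsubsection{Graph vector bundles}

Fix $d\geqslant3$ and put $q=d-1$. (For $d=2$, the assumptions \textbf{[BST]} and \textbf{[EXP]} below are incompatible.) We write a finite connected $d$-regular graph as $X=\Gamma\backslash\T$, where $\Gamma=\pi_1(X)$ acts freely on the $d$-regular tree $\T$.

Let $\Omega_r$ be the set of nonbacktracking paths $(y_0,\dots,y_r)$ in $\T$. We identify a path with its pair of endpoints $(y_0,y_r)$. Each vertex is the start of $s_r$ such paths, where $s_0=1$ and $s_r=dq^{r-1}$ for $r\geqslant1$. A ball $B(y,R)$ has $b_R=s_0+\dots+s_R$ vertices. The mean of a $\Gamma$-invariant function on $\Omega_r$ over the finite set $\Gamma\backslash\Omega_r$ is denoted by $\E_r$.

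Given a unitary representation $\V$ of $\Gamma$, let $C(X,\V)$ be the space of equivariant maps $u\colon\T\to\V$. Its inner product and its selfadjoint Laplacian are
\begin{equation}
\langle u,u'\rangle=\E_0\langle u(y),u'(y)\rangle_\V,\qquad (\Delta u)(y)=\sum_{y'\sim y}u(y').
\end{equation}
A bundle with a connection given edge by edge takes this form after parallel transport to a base vertex of $\T$. We write $h_k$ for the polynomial such that $h_k(\Delta)$ sums over spheres of radius $k$. Thus $h_0=1$, $h_1=\lambda$, $h_2=\lambda^2-d$, and $h_{r+1}=\lambda h_r-qh_{r-1}$ for $r\geqslant2$.

\subsubsection{Complex geometry}

Let $L$ be a positive Hermitian holomorphic line bundle over a compact connected complex manifold $N$. Let $\nu$ be the normalized volume of the K\"ahler metric defined by the curvature of $L$. We put $H_p=H^0(N,L^p)$, with the inner product of $L^2(\nu)$, and $\ell_p=\dim H_p$. Only those $p$ with $\ell_p>0$ are considered.

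Suppose that $\Gamma$ acts holomorphically on $N$ and that the action lifts to holomorphic isometries of $L$. Then $H_p$ and $L^2(N)$ are unitary representations of $\Gamma$. The space $C(X,H_p)$ has dimension $M=|X|\ell_p$. We fix an arbitrary orthonormal eigenbasis
\begin{equation}\label{basis}
\Delta u_i=\lambda_iu_i,\qquad 1\leqslant i\leqslant M,
\end{equation}
and write $u_i(y,z)\in L^p_z$ for the value of $u_i(y)$ at $z\in N$.

\subsubsection{Symbols and quantum variance}

A \emph{symbol of range $k$} is a bounded measurable $\Gamma$-invariant function $Q(y,y',z)$ on $\Omega_k\times N$. We set
\begin{equation}
\langle Q\rangle=\E_k\int_NQ\,d\nu,\qquad \|Q\|_{\infty,2}=\max_{(y,y')\in\Omega_k}\|Q(y,y',\cdot)\|_{L^2(N)}.
\end{equation}
Its mixed quantization is the operator $T_Q$ on $C(X,H_p)$ defined by
\begin{equation}\label{TQ}
\langle T_Qu,u'\rangle=s_k\,\E_k\int_NQ(y,y',z)\,\langle u(y',z),u'(y,z)\rangle\,d\nu(z).
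\end{equation}
The quantity to be estimated is the variance
\begin{equation}\label{var}
\Var_p(Q)=\frac1M\sum_{i=1}^M\big|\langle T_Qu_i,u_i\rangle-\langle Q\rangle h_k(\lambda_i)\big|^2.
\end{equation}

\subsubsection{Assumptions}

Let $\inj_y$ be the supremum of the $R$ such that $B(y,R)$ injects into $X$. Let $\beta_R(X)$ be the proportion of vertices of $X$ with $\inj_y<R$. We consider a sequence $X_m=\Gamma_m\backslash\T$ in which each $\Gamma_m$ acts on the same pair $(N,L)$, and we use the following conditions.
\begin{itemize}
\item \textbf{[BST]} For every $R$, we have $\beta_R(X_m)\to0$ as $m\to\infty$.
\item \textbf{[FREE]} No element $\gamma\neq1$ of $\Gamma_m$ acts as the identity on $N$.
\item \textbf{[DEN]} Each $\Gamma_m$ has a dense orbit in $N$.
\item \textbf{[EXP]} There is $\varepsilon>0$, independent of $m$, such that $\Delta$ on $C(X_m,L^2(N))$ has spectrum in $[-d,d-\varepsilon]\cup\{d\}$, and its $d$-eigenspace consists of the constants.
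\end{itemize}
The last three also make sense for a single graph.

\subsection{Main results}

The following is the strong uniform QE theorem \cite[Theorem 11.4]{Ma}, which is stated there for smooth symbols.

\begin{theo}\label{main}
Assume \textbf{[BST]}, \textbf{[FREE]}, and \textbf{[EXP]}. Fix $k\geqslant0$, and let $Q_m$ be symbols of range $k$ over $X_m$ with $\sup_m\|Q_m\|_{\infty,2}<\infty$. Then, for any choice of eigenbases,
\begin{equation}
\lim_{\max(m,p)\to\infty}\Var_p(Q_m)=0.
\end{equation}
\end{theo}

For $k=0$, the Cauchy-Schwarz inequality turns this into
\begin{equation}
\lim_{\max(m,p)\to\infty}\frac1M\sum_{i=1}^M\Big|\E_0\int_NQ_m(y,z)|u_i(y,z)|^2d\nu(z)-\langle Q_m\rangle\Big|=0,
\end{equation}
which is \cite[Theorem 1.4]{Ma}.

The proof is given in \S\,\ref{sQE}. It also yields each separate limit under the weaker assumptions of \cite{Ma}. The large scale limit needs only \textbf{[BST]} and \textbf{[EXP]}, and the large spin limit needs only \textbf{[FREE]} and \textbf{[DEN]}.

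\subsection{Duality and Bessel's inequality}

The usual way to bound a quantum variance is to modify the observable, by time averaging or by adding commutators, until its Hilbert-Schmidt norm is small. We keep the observable fixed and study the object that it is paired with.

Suppose that $\langle Q\rangle=0$, and put $a_i=\langle T_Qu_i,u_i\rangle$. Then $\Var_p(Q)$ is the pairing of $Q$ with
\[
W(y,y',z)=\frac1M\sum_ia_i\langle u_i(y,z),u_i(y',z)\rangle.
\]
This kernel commutes exactly with $\Delta$. As a result, its gradient along paths can shrink by at most a factor $q$ when the paths are lengthened by $2$. Bessel's inequality says that $W$ decays faster than that, so the gradient is small. Hence $W$ is almost constant on $\Omega_k\times N$, and almost orthogonal to $Q$.

The scale and the spin enter only through the near orthonormality of the vectors to which Bessel's inequality is applied.

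\subsection{Related works}

\subsubsection{Discrete QE}

Besides \cite{Ma}, the closest work is Anantharaman \cite{An}, which contains the shortest scalar proof that we know. See also the account in Anantharaman-Sabri \cite{AS}. Our identity \eqref{flux} is Anantharaman's factorization of the commutator. That it forces a square summable commuting kernel to have zero gradient is shown in \cite[\S\,8.5]{Ma}, following \cite{An}. This fact is a relative of Pytlik's theorem \cite{Py} that the radial algebra of a free group is maximal abelian.

The proofs in \cite{ALM,An,BLL,Ma} all use the spectral decomposition of the nonbacktracking operator. The new step here is to apply the identity to $W$, with Bessel's inequality supplying the square summability. After that, a connectivity argument and the simple random walk are enough. Running a walk for finitely many steps, in place of inverting the gradient, is an idea taken from \cite{An,AS}. Unlike \cite{An,BLL}, we do not seek rates of convergence, and Theorem \ref{main} asserts none.

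Bordenave-Letrouit-Sabri \cite{BLS} treat Schreier graphs by a different method, based on resolvents. Kim-Ma \cite{KM} adapt the method of \cite{Ma} to bundles of quantum cat maps.

\subsubsection{Coherent states}

The kernel $W$ is a covariant symbol in the sense of Berezin \cite{Be}. Near orthogonality of reproducing kernels along an orbit of a free group was used on the sphere in \cite{BLL}. The power law \eqref{power} for Bergman kernels with constant diagonal is classical. It comes from Calabi's polarization argument \cite{Ca}, and appears in Cahen-Gutt-Rawnsley \cite{CGR}. We include its proof.

\subsection{Organization of the paper}

In \S\,\ref{sK}, we estimate kernels that commute with the Laplacian. In \S\,\ref{sB}, we obtain Bessel's inequality from the Bergman kernel. In \S\,\ref{sQE}, we combine the two and prove QE. In \S\,\ref{sE}, which is independent of the rest, we add short proofs of the eigenvalue theorems of \cite{Ma}.

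\section{Commuting Kernels}\label{sK}

In this section, we work with one graph $X$ and an arbitrary unitary representation $\V$ of $\Gamma$. In \S\,\ref{sK1}, we bound the gradient of a commuting kernel. In \S\,\ref{sK2}, we bound its pairing with a symbol.

For the gradient and its relation with the commutator, see \cite[\S\,2]{An}.

\subsection{Gradient estimate}\label{sK1}

All paths of a given length have the same number of extensions by a given number of steps at each end, and $\Gamma$ acts freely. This gives the following counting rule.
\begin{equation}\label{count}
\begin{gathered}
\text{For a uniformly distributed path in $\Gamma\backslash\Omega_r$, the subpath}\\
\text{in any fixed position is uniformly distributed.}
\end{gathered}
\end{equation}

A \emph{commuting kernel} is an equivariant map $W\colon\T^2\to\V$ such that
\begin{equation}\label{comm}
\sum_{x\sim y}W(x,y')=\sum_{x'\sim y'}W(y,x')\qquad\text{for all }y,y'\in\T.
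\end{equation}
We define
\begin{equation}
\begin{split}
\nabla W(y_0,\dots,y_{r+1})&=W(y_1,y_{r+1})-W(y_0,y_r),\\
\|W\|_{(R)}&=\E_0\Big[\Big(\sum_{y'\in B(y,R)}\|W(y,y')\|^2\Big)^{1/2}\Big].
\end{split}
\end{equation}

\begin{lemma}\label{grad}
For a commuting kernel $W$ and integers $k\geqslant0$, $n\geqslant1$,
\begin{equation}
\E_{k+1}\|\nabla W\|\leqslant 2n^{-1/2}\|W\|_{(k+2n)}.
\end{equation}
\end{lemma}

\begin{proof}
Take $(y_0,\dots,y_{r+1})\in\Omega_{r+1}$. Let $y_{-1}$ and $y_{r+2}$ each range over the $q$ vertices that extend this path at the corresponding end. Equation \eqref{comm} at $(y_0,y_{r+1})$ reads
\begin{equation}\label{flux}
\begin{split}
\nabla W(y_0,\dots,y_{r+1})&=\sum_{y_{r+2}}W(y_0,y_{r+2})-\sum_{y_{-1}}W(y_{-1},y_{r+1})\\
&=\frac1q\sum_{y_{-1},\,y_{r+2}}\nabla W(y_{-1},\dots,y_{r+2}).
\end{split}
\end{equation}
The last sum has $q^2$ terms, so \eqref{count} gives $\E_{r+1}\|\nabla W\|\leqslant q\,\E_{r+3}\|\nabla W\|$. Hence, for every $t\geqslant0$,
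\[
\E_{k+1}\|\nabla W\|\leqslant q^t\,\E_{k+2t+1}\|\nabla W\|\leqslant2q^t\,\E_{k+2t}\|W\|.
\]
We sum over $0\leqslant t<n$ and apply the Cauchy-Schwarz inequality for each $y$:
\[
\begin{split}
n\,\E_{k+1}\|\nabla W\|&\leqslant2\,\E_0\sum_{t<n}\ \sum_{y':\,(y,y')\in\Omega_{k+2t}}\frac{q^t}{s_{k+2t}}\|W(y,y')\|\\
&\leqslant2\Big(\sum_{t<n}\frac{q^{2t}}{s_{k+2t}}\Big)^{1/2}\|W\|_{(k+2n)}.
\end{split}
\]
Since $s_r\geqslant q^r$, the last sum is at most $n$.
\end{proof}

\subsection{Pairing estimate}\label{sK2}

We say that a path $(y_0,\dots,y_{k+1})$ \emph{links} the two elements $(y_0,\dots,y_k)$ and $(y_1,\dots,y_{k+1})$ of $\Omega_k$. We regard links as undirected edges.

\begin{lemma}\label{conn}
Any two elements of $\Omega_k$ are joined by a chain of links.
\end{lemma}

\begin{proof}
For $k=0$, this is the connectedness of $\T$. Let $k\geqslant1$. Two paths $(y_0,y_1,\dots,y_k)$ and $(y_0',y_1,\dots,y_k)$ are both linked to some $(y_1,\dots,y_{k+1})$. When $k=1$, this uses $d\geqslant3$, to choose $y_2\notin\{y_0,y_0'\}$. So the connected component of $(y_0,\dots,y_k)$ is a function $c(y_1,\dots,y_k)$ on $\Omega_{k-1}$. Every $(y_1,\dots,y_{k+1})\in\Omega_k$ is linked to some $(y_0,\dots,y_k)$, and therefore $c(y_1,\dots,y_k)=c(y_2,\dots,y_{k+1})$. By induction on $k$, the function $c$ is constant.
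\end{proof}

Let $P=\frac12(1+\Delta/d)$ be the lazy random walk operator on $C(X,\V)$. For an equivariant map $Q\colon\Omega_k\to\V$, let $Q^\flat(y)$ be the mean of $Q$ over the paths starting at $y$. Then $Q^\flat\in C(X,\V)$.

\begin{prop}\label{pair}
For every $j\geqslant0$ there is a constant $C_j$, depending only on $(d,k,j)$, with the following property. For every equivariant $Q\colon\Omega_k\to\V$, every commuting kernel $W$, and every $n\geqslant1$,
\begin{equation}\label{paireq}
\big|\E_k\langle Q,W\rangle\big|\leqslant\frac{C_j}{\sqrt n}\max_{\Omega_k}\|Q\|\cdot\|W\|_{(k+2n)}+\|P^jQ^\flat\|\,\big(\E_k\|W\|^2\big)^{1/2}.
\end{equation}
\end{prop}

\begin{proof}
Let $w=(W|_{\Omega_k})^\flat$. Since $P$ is selfadjoint,
\begin{equation}\label{split}
\E_k\langle Q,W\rangle=\E_k\big\langle Q(y,y'),\,W(y,y')-(P^jw)(y)\big\rangle+\langle P^jQ^\flat,w\rangle.
\end{equation}
As $\|w\|^2\leqslant\E_k\|W\|^2$, the last term is bounded by the last term of \eqref{paireq}.

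Only finitely many elements of $\Omega_k$ start in $B(y,j)$. By Lemma \ref{conn}, there is a radius $R_0$ such that any two of them are joined by a chain of distinct links, all starting in $B(y,R_0)$. The tree is homogeneous, so $R_0$ depends only on $(d,k,j)$. Let $\omega(y)$ be the sum of $\|\nabla W\|$ over all elements of $\Omega_{k+1}$ starting in $B(y,R_0)$. Then the values of $W$ on any two elements of $\Omega_k$ starting in $B(y,j)$ differ by at most $\omega(y)$ in norm. The vector $(P^jw)(y)$ is a convex combination of such values, so
\[
\|W(y,y')-(P^jw)(y)\|\leqslant\omega(y)\qquad\text{for }(y,y')\in\Omega_k.
\]
By \eqref{count}, we have $\E_0\,\omega=b_{R_0}s_{k+1}\E_{k+1}\|\nabla W\|$. Lemma \ref{grad} now bounds the first term of \eqref{split}, with $C_j=2b_{R_0}s_{k+1}$.
\end{proof}

\section{Bergman Kernels}\label{sB}

In this section, we fix $X$ and assume \textbf{[DEN]} or \textbf{[EXP]}. In \S\,\ref{sB1}, we record the ergodicity that either assumption provides. In \S\,\ref{sB2}, we deduce that the Bergman kernel decays off the diagonal. In \S\,\ref{sB3}, we derive Bessel's inequality.

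We use the Kodaira embedding theorem \cite{Ko} in the following form: there is $a\geqslant1$ such that the sections in $H_a$ embed $N$ into projective space. We fix such an $a$.

\subsection{Ergodicity}\label{sB1}

\begin{lemma}\label{erg}
Every $\Gamma$-invariant function in $L^2(N)$ is constant. If $f\in C(X,L^2(N))$ has mean zero, then $\|P^jf\|\to0$ as $j\to\infty$. Under \textbf{[EXP]}, we have $\|P^jf\|\leqslant(1-\frac{\varepsilon}{2d})^j\|f\|$.
\end{lemma}

\begin{proof}
For any $f\in C(X,L^2(N))$, we have $\langle(d-\Delta)f,f\rangle=\frac d2\E_1\|f(y_1)-f(y_0)\|^2$. So $\ker(d-\Delta)$ consists of the $f$ that do not depend on $y$, that is, of the invariant functions on $N$. Under \textbf{[EXP]}, these are constant by assumption. Under \textbf{[DEN]}, note that $\Gamma$ acts by isometries and so commutes with the heat semigroup of $N$. An invariant function is therefore an $L^2$-limit of smooth invariant functions, and these are constant because some orbit is dense.

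The other claims follow from the spectral theorem, since $0\leqslant P\leqslant1$ and $\ker(1-P)=\ker(d-\Delta)$.
\end{proof}

\subsection{Off-diagonal decay}\label{sB2}

For an orthonormal basis $(\sigma_\alpha)$ of $H_p$, put
\begin{equation}
K_p(z,w)=\frac1{\ell_p}\sum_\alpha\sigma_\alpha(z)\otimes\overline{\sigma_\alpha(w)}.
\end{equation}
This is a holomorphic section of $L^p\boxtimes\overline L{}^p$ over $N\times\overline N$, and it does not depend on the basis. On the diagonal, the metric identifies it with the function $\ell_p^{-1}\sum_\alpha|\sigma_\alpha(z)|^2$.

\begin{lemma}\label{berg}
We have $K_p(z,z)=1$ and $|K_p(z,w)|\leqslant1$. If $z\neq w$, then $|K_p(z,w)|\to0$ as $p\to\infty$.
\end{lemma}

\begin{proof}
The function $K_p(z,z)$ is smooth and invariant, with integral $1$. By Lemma \ref{erg}, it equals $1$. So $K_p^a$ and $K_a^p$ are holomorphic sections of the same line bundle that agree on the diagonal. A convergent power series in $(z,\overline w)$ that vanishes for $w=z$ is zero, and $N\times\overline N$ is connected. The two sections therefore coincide, and
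\begin{equation}\label{power}
|K_p(z,w)|=|K_a(z,w)|^{p/a}.
\end{equation}
The Cauchy-Schwarz inequality gives $|K_a(z,w)|\leqslant1$. It is strict for $z\neq w$, because $z$ and $w$ have distinct images under the embedding.
\end{proof}

\subsection{Bessel's inequality}\label{sB3}

We collect the eigensections \eqref{basis} into the vector
\begin{equation}
v(y,z)=M^{-1/2}\big(u_1(y,z),\dots,u_M(y,z)\big)\in(L_z^p)^{\oplus M}.
\end{equation}
The failure of orthogonality on a ball is measured by
\begin{equation}
g_R(y,z)=\sum_{\substack{y',y''\in B(y,R)\\ y'\neq y''}}\big|\langle v(y',z),v(y'',z)\rangle\big|.
\end{equation}

\begin{prop}\label{bessel}
The $v(y,z)$ are unit vectors, and for every $\xi\in(L_z^p)^{\oplus M}$,
\begin{equation}\label{besseleq}
\sum_{y'\in B(y,R)}|\langle\xi,v(y',z)\rangle|^2\leqslant\big(1+g_R(y,z)\big)|\xi|^2.
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] $g_R\leqslant b_R^2$, and $g_R(y,\cdot)=0$ if $\inj_y\geqslant R$;
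\item[(ii)] under \textbf{[FREE]}, $\E_0\int_Ng_R\,d\nu\to0$ as $p\to\infty$, for each $R$.
\end{enumerate}
\end{prop}

\begin{proof}
The sum $\sum_i\langle u_i(y,z),u_i(y',z)\rangle$ is the same for all orthonormal bases of $C(X,H_p)$. We compute it in a basis of sections that are each supported on one orbit in $\T$. For the orbit of $y$, we take the sections with value $|X|^{1/2}\sigma_\alpha$ at $y$. Since $u(\gamma y,z)=\gamma\cdot u(y,\gamma^{-1}z)$, we get
\begin{equation}\label{gram}
|\langle v(y,z),v(y',z)\rangle|=
\begin{cases}
|K_p(z,\gamma^{-1}z)|,&\text{if }y'=\gamma y,\\
0,&\text{if }y'\notin\Gamma y.
\end{cases}
\end{equation}
With Lemma \ref{berg}, this gives $|v|=1$ and (i). The best constant in \eqref{besseleq} is the operator norm of the Gram matrix of the vectors $v(y',z)$, which is at most $1+g_R(y,z)$.

Under \textbf{[FREE]}, the fixed points of any $\gamma\neq1$ form a proper analytic subset of $N$, which has measure zero. So (ii) follows from \eqref{gram}, Lemma \ref{berg}, and dominated convergence.
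\end{proof}

\section{Quantum Ergodicity}\label{sQE}

In this section, we derive QE from one inequality, which is proved in \S\,\ref{sQ1}. We take the large scale limit in \S\,\ref{sQ2} and the large spin limit in \S\,\ref{sQ3}, and we combine them in \S\,\ref{sQ4}. In \S\,\ref{sQ5}, we treat arbitrary unitary bundles.

Theorems \ref{spin} and \ref{general} are \cite[Theorems 11.3 and 11.2]{Ma}, respectively.

\subsection{Quantum variance}\label{sQ1}

The constant symbol $1$ of range $k$ quantizes to $h_k(\Delta)$. Replacing $Q$ by $Q-\langle Q\rangle$ thus leaves \eqref{var} unchanged, and it at most doubles $\|Q\|_{\infty,2}$. We therefore assume from now on that $\langle Q\rangle=0$. Viewed as a map $\Omega_k\to L^2(N)$, the symbol $Q$ is equivariant, and $Q^\flat$ has mean zero. Put
\begin{equation}
a_i=\langle T_Qu_i,u_i\rangle,\qquad A=\operatorname{diag}(a_1,\dots,a_M),\qquad V=\Var_p(Q)=\frac1M\sum_i|a_i|^2,
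\end{equation}
and let $\rho(y,z)=|Av(y,z)|$. Since each $u_i$ has norm one,
\begin{equation}\label{rho}
\E_0\int_N\rho^2\,d\nu=V.
\end{equation}

\begin{prop}\label{key}
Assume \textbf{[DEN]} or \textbf{[EXP]}. For $j\geqslant0$, $n\geqslant1$, and $R=k+2n$,
\begin{equation}\label{keyeq}
\frac V{s_k}\leqslant\frac{C_j}{\sqrt n}\|Q\|_{\infty,2}\big(V^{1/2}+\delta_R\big)+\|P^jQ^\flat\|\,V^{1/2},
\end{equation}
where $\delta_R=\E_0\big[(\int_Ng_R\,\rho^2d\nu)^{1/2}\big]$.
\end{prop}

\begin{proof}
Define
\begin{equation}
W(y,y',z)=\langle Av(y,z),v(y',z)\rangle=\frac1M\sum_ia_i\langle u_i(y,z),u_i(y',z)\rangle.
\end{equation}
This function is $\Gamma$-invariant. Summing over the neighbours of either $y$ or $y'$ multiplies its $i$-th term by the real number $\lambda_i$. So $W$ is a commuting kernel with values in $L^2(N)$. By \eqref{TQ},
\[
s_k\,\E_k\langle Q,W\rangle=\frac1M\sum_i\overline{a_i}\,\langle T_Qu_i,u_i\rangle=V.
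\]
As $|v|=1$, we have $|W(y,y',z)|\leqslant\rho(y,z)$, and so $\E_k\|W\|^2\leqslant V$ by \eqref{rho}. Finally, \eqref{besseleq} with $\xi=Av(y,z)$ and \eqref{rho} give
\[
\|W\|_{(R)}\leqslant\E_0\Big[\Big(\int_N(1+g_R)\rho^2d\nu\Big)^{1/2}\Big]\leqslant V^{1/2}+\delta_R.
\]
It remains to apply Proposition \ref{pair}.
\end{proof}

\subsection{Uniform large scale QE}\label{sQ2}

\begin{theo}\label{scale}
Assume \textbf{[BST]} and \textbf{[EXP]}. Then
\begin{equation}
\lim_{m\to\infty}\ \sup_p\ \sup_Q\ \Var_p(Q)=0,
\end{equation}
where $Q$ runs over the symbols of range $k$ over $X_m$ with $\|Q\|_{\infty,2}\leqslant1$.
\end{theo}

\begin{proof}
By Proposition \ref{bessel}(i), the Cauchy-Schwarz inequality, and \eqref{rho}, we have $\delta_R\leqslant b_R\beta_R(X_m)^{1/2}V^{1/2}$. Also $\|Q^\flat\|\leqslant\|Q\|_{\infty,2}$. So \eqref{keyeq} and Lemma \ref{erg} give
\begin{equation}\label{final}
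V^{1/2}\leqslant s_k\|Q\|_{\infty,2}\Big[\frac{C_j}{\sqrt n}\big(1+b_R\beta_R(X_m)^{1/2}\big)+\Big(1-\frac\varepsilon{2d}\Big)^j\Big].
\end{equation}
The bracket depends on neither $p$ nor $Q$. We let $m\to\infty$, then $n\to\infty$, then $j\to\infty$.
\end{proof}

\subsection{Large spin QE}\label{sQ3}

\begin{theo}\label{spin}
Fix $X$. Assume \textbf{[FREE]}, and either \textbf{[DEN]} or \textbf{[EXP]}. Then $\Var_p(Q)\to0$ as $p\to\infty$, for every symbol $Q$ of range $k$.
\end{theo}

\begin{proof}
By \eqref{TQ} and \eqref{count}, every $|a_i|$ is at most $\Lambda=s_k\sup|Q|$. Hence $V^{1/2}\leqslant\Lambda$ and $\rho\leqslant\Lambda$. By Proposition \ref{bessel}(ii),
\[
\delta_R\leqslant\Lambda\Big(\E_0\int_Ng_R\,d\nu\Big)^{1/2}\longrightarrow0\qquad\text{as }p\to\infty.
\]
Then \eqref{keyeq} gives
\[
\limsup_{p\to\infty}V\leqslant s_k\Lambda\big(C_jn^{-1/2}\|Q\|_{\infty,2}+\|P^jQ^\flat\|\big).
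\]
We let $n\to\infty$ and then $j\to\infty$, using Lemma \ref{erg}.
\end{proof}

\subsection{Strong uniform QE}\label{sQ4}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\eta>0$. By Theorem \ref{scale}, there is $m_0$ such that $\Var_p(Q_m)<\eta$ for $m\geqslant m_0$ and all $p$. By Theorem \ref{spin}, there is $p_0$ such that $\Var_p(Q_m)<\eta$ for $p\geqslant p_0$ and each of the finitely many $m<m_0$. So $\Var_p(Q_m)<\eta$ whenever $\max(m,p)\geqslant\max(m_0,p_0)$.
\end{proof}

\subsection{QE for arbitrary unitary bundles}\label{sQ5}

The large scale argument also applies to matrix valued observables. Let $\C^\ell$ be a unitary representation of $\Gamma$, and let $(u_i)_{i=1}^M$ be an orthonormal eigenbasis of $C(X,\C^\ell)$, where now $M=|X|\ell$. Let $\Gamma$ act by conjugation on $\V=\End(\C^\ell)$, with inner product $\ell^{-1}\Tr(SS'^*)$. An equivariant map $Q\colon\Omega_k\to\V$ defines the operator $(T_Qu)(y)=\sum_{y'}Q(y,y')u(y')$. We define its variance by \eqref{var}, with $\langle Q\rangle=\ell^{-1}\E_k\Tr Q$.

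\begin{theo}\label{general}
Assume \textbf{[BST]} and fix $\varepsilon>0$. Consider all unitary representations of $\Gamma_m$ for which $\Delta$ on $C(X_m,\V)$ has spectrum in $[-d,d-\varepsilon]\cup\{d\}$, with $d$-eigenspace $\C\,\mathrm{Id}$. As $m\to\infty$, the variance of $Q$ tends to $0$, uniformly over these representations and over all $Q$ with $\max_{\Omega_k}\|Q\|\leqslant1$.
\end{theo}

\begin{proof}
Assume that $\langle Q\rangle=0$, and define $a_i$, $A$, and $V$ as in \S\,\ref{sQ1}. Let $U(y)$ be the $\ell\times M$ matrix with columns $|X|^{-1/2}u_i(y)$. The change of basis used for \eqref{gram} shows that $U(y)U(y)^*=\mathrm{Id}$, and that $U(y)U(y')^*=0$ for $y'\notin\Gamma y$. So the $U(y')^*U(y')$ are orthogonal projections, with orthogonal ranges for distinct orbits.

The commuting kernel $W(y,y')=U(y)AU(y')^*$ satisfies $s_k\E_k\langle Q,W\rangle=V$. Put $\rho(y)^2=M^{-1}\sum_i|a_i|^2|u_i(y)|^2$, so that $\E_0\rho^2=V$. By the properties of the projections, $\|W(y,y')\|\leqslant\rho(y)$ always, and $\sum_{y'\in B(y,R)}\|W(y,y')\|^2\leqslant\rho(y)^2$ if $\inj_y\geqslant R$. Hence
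\[
\E_k\|W\|^2\leqslant V,\qquad\|W\|_{(R)}\leqslant\big(1+b_R\beta_R(X_m)^{1/2}\big)V^{1/2}.
\]
Since $Q^\flat$ is orthogonal to $\mathrm{Id}$, Proposition \ref{pair} gives \eqref{final} with $\max_{\Omega_k}\|Q\|$ in place of $\|Q\|_{\infty,2}$. We conclude as before.
\end{proof}

The zero divisor theorem \cite[Theorem 1.5]{Ma} is deduced in \cite[\S\,12]{Ma} from large spin QE and a lemma of Shiffman-Zelditch \cite[Lemma 1.4]{SZ}. That deduction applies without change to Theorem \ref{spin}.

\section{Eigenvalue Distribution}\label{sE}

In this section, we show that \cite[Theorems 1.1--1.3]{Ma} do not need Bergman kernel estimates either. In \S\,\ref{sE1}, we bound traces by a Hilbert function argument, for which we claim no novelty. In \S\,\ref{sE2}, we apply the method of moments.

We use two further standard facts. First, $\ell_p$ agrees with a nonzero polynomial for large $p$, by Riemann-Roch and Kodaira vanishing. Second, the Kesten-McKay measure $\KM$ has a density that is positive on $(-2\sqrt q,2\sqrt q)$ and zero elsewhere, and its $r$-th moment counts the closed walks of length $r$ at a vertex of $\T$ \cite{Ke,McK}.

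\subsection{Asymptotic traces}\label{sE1}

\begin{lemma}\label{trace}
If $\gamma$ is not the identity on $N$, then $\Tr(\gamma|H_p)=o(\ell_p)$ as $p\to\infty$.
\end{lemma}

\begin{proof}
Since $H_a$ embeds $N$, the unitary operator $\gamma$ on $H_a$ is not scalar. It thus has eigenvectors $\sigma_1,\sigma_2$ with eigenvalues $\zeta_1\neq\zeta_2$. For $i=1,2$, the subspace $\sigma_iH_p\subseteq H_{p+a}$ is invariant and has dimension $\ell_p$. The trace of $\gamma$ on it is $\zeta_i\Tr(\gamma|H_p)$, which therefore differs from $\Tr(\gamma|H_{p+a})$ by at most $\ell_{p+a}-\ell_p$. Subtracting the two cases gives
\[
|\zeta_1-\zeta_2|\,|\Tr(\gamma|H_p)|\leqslant2(\ell_{p+a}-\ell_p)=o(\ell_p).\qedhere
\]
\end{proof}

\subsection{Kesten-McKay law and its consequences}\label{sE2}

\begin{theo}
Assume \textbf{[BST]} and \textbf{[FREE]}. The following hold as $\max(m,p)\to\infty$.
\begin{enumerate}
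\item[(i)] For every interval $I$, the proportion of the $\lambda_i$ lying in $I$ tends to $\KM(I)$.
\item[(ii)] $\liminf\,\max\{|\lambda_i|:\lambda_i\neq\pm d\}\geqslant2\sqrt q$.
\item[(iii)] If all the spectra lie in $[-d,d-\varepsilon]\cup\{d\}$ for one $\varepsilon>0$, then
\[
\frac1M\sum_{\lambda_i\neq d}\ln(d-\lambda_i)\longrightarrow\int\ln(d-\lambda)\,d\KM(\lambda).
\]
\end{enumerate}
\end{theo}

\begin{proof}
The moment $M^{-1}\Tr\Delta^r$ is the mean over $y$ of a sum over the walks of length $r$ from $y$ to points $\gamma y$, in which each walk contributes $\ell_p^{-1}\Tr(\gamma|H_p)$. The walks with $\gamma=1$ give the $r$-th moment of $\KM$. The others contribute at most $d^r\beta_r(X_m)$ in modulus, for every $p$. For fixed $m$, their contribution tends to $0$ as $p\to\infty$, by Lemma \ref{trace}. As in \S\,\ref{sQ4}, the moments converge when $\max(m,p)\to\infty$.

All the measures are supported in $[-d,d]$ and $\KM$ has no atoms, so (i) follows. Applying (i) to $I=(2\sqrt q-\eta,2\sqrt q)$ for small $\eta>0$ gives (ii). For (iii), decrease $\varepsilon$ so that $d-\varepsilon\geqslant2\sqrt q$, and integrate a continuous function that equals $\ln(d-\lambda)$ on $[-d,d-\varepsilon]$ and vanishes at $d$.
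\end{proof}

\end{document}
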